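# Causal Electrodynamics with Toroid Polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equations of electrodynamics with toroid polarization are closed by linear constitutive laws, subject to passivity and a finite signal velocity. Every local toroid law of finite order is shown to be removable by a gauge-like transformation, even in an inhomogeneous anisotropic medium with memory. For nonlocal homogeneous media, the exact range of the coefficients of spatial dispersion at a given imaginary frequency $\omega=is$ is found to every order. In particular, the toroid susceptibility $\tau$ obeys
$$-(\varepsilon-\mu^{-1})\le s^2\tau/c^2\le\tfrac{1+\sqrt5}{2}\,(\varepsilon-\mu^{-1}),$$
and both constants are the best possible.

## I. Introduction

Maxwell's equations in matter have always needed a constitutive law, and each new kind of polarization has reopened the question of which laws are allowed. Dubovik and Saha [1] added two toroid polarizations, $\mathbf T^e$ and $\mathbf T^m$. They found a gauge-like invariance when these vectors satisfy a pair of free curl equations, and expressed the field through retarded potentials. Their solution treats the polarizations as prescribed. It does not say which toroid polarizations a field can induce. Laws with the corresponding fourth-order curl term were later used for metamaterials by Mnasri et al. [2].

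Several attempts have been made to restrict the response of a medium from first principles. Creminelli et al. [3] used Leontovich's relativistic dispersion relations to bound the static $\varepsilon$ and $\mu$. The toroid term lies at the next even order in the wave vector. Positivity of the response in a complex tube, familiar from Vladimirov's theory of passive systems [4], was recently established for homogeneous media in [5]. Heller et al. [6] bounded the Taylor coefficients of a dispersion branch $\omega(k)$, and Hoult and Kovtun [7] restricted polynomial dispersion equations. Very recently, sharp bounds for non-dissipative branches were obtained by Creminelli, Mancini and McBlain [8] and by Pajer and Salehian [9]. The bounds of [6,8,9] are expressed through the radius of convergence of the branch.

Here we work with the constitutive law itself, allow dissipation, and need no such radius. In Sec. II we show that a local toroid law can always be transformed away. In Sec. III we determine exactly how large a nonlocal toroid response can be, and construct media that fill the allowed range.

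## II. Constitutive laws for toroid polarizations

Toroid moments go back to Zel'dovich and to Dubovik and Cheshkov (see [1]). Fernandez-Corbaton, Nanz and Rockstuhl [10] showed that, for a localized radiating source, they do not form an independent multipole family. That does not settle the question for a medium, where a law such as $\mathbf T^m\propto{\rm curl}\,\mathbf B$ raises the order of the field equations. The two subsections below state our assumptions and answer the question for local laws.

### A. Response formalism

We use Gaussian units with $c=1$. The equations of [1] are
$$
\begin{aligned}
{\rm curl}\,\mathbf B&=\partial_t\mathbf D+4\pi\mathbf j+4\pi\,{\rm curl}(\mathbf M+{\rm curl}\,\mathbf T^m),\\
{\rm curl}\,\mathbf D&=-\partial_t\mathbf B+4\pi\,{\rm curl}(\mathbf P+{\rm curl}\,\mathbf T^e),
\end{aligned}\tag{2.1}
$$
with $\mathbf D=\mathbf E+4\pi(\mathbf P+{\rm curl}\,\mathbf T^e)$. For fields vanishing in the remote past, the divergence equations follow from (2.1) and charge conservation.

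Let the medium be linear and stationary. A Laplace transformation in time gives $\mathbf B=-s^{-1}{\rm curl}\,\mathbf E$ and
$$
Z(s)\mathbf E\equiv s\mathbf E+s^{-1}{\rm curl}^2\mathbf E+4\pi\big[s(\mathbf P+{\rm curl}\,\mathbf T^e)+{\rm curl}(\mathbf M+{\rm curl}\,\mathbf T^m)\big]=-4\pi\mathbf j.\tag{2.2}
$$
Write the solution as $\mathbf E=-4\pi G(s)\mathbf j$. The symbol ${\rm Re}$, applied to an operator, means its Hermitian part.

We call the medium *admissible* if $G(s)$ is a holomorphic family of bounded operators on $L^2(\mathbb R^3)^3$ for ${\rm Re}\,s>0$, is real for real $s$, and has two properties.

**(P) Passivity.** For some $\gamma>0$,
$${\rm Re}\langle G(s)\mathbf j,\mathbf j\rangle\ge\gamma\,{\rm Re}\,s\,\|G(s)\mathbf j\|^2 .$$
This is the Laplace form of the requirement that the work done by the source up to any moment be at least $\gamma\int E^2dV/8\pi$ at that moment. It implies $\|G(s)\|\le1/(\gamma\,{\rm Re}\,s)$.

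**(C) Causality.** Let $\varphi(\mathbf r)$ be bounded, with Lipschitz constant at most 1. If $\mathbf j$ vanishes for $t<\varphi(\mathbf r)$, then so does $\mathbf E$. This holds whenever no signal outruns light.

We consider two kinds of law.

- A law is *local* in an open set $\Omega$ if there the four polarizations are finite sums of $\mathbf E$, $\mathbf B$ and their spatial derivatives. The matrix coefficients are smooth in $\mathbf r$ and holomorphic in $s$. Then $Z(s)$ is a differential operator in $\Omega$, and $G(s)Z(s)\mathbf u=\mathbf u$ for $\mathbf u\in C_c^\infty(\Omega)^3$.
- A law is *homogeneous* if $Z(s)$ has an invertible matrix symbol $Z(s,\mathbf k)$, continuous in real $\mathbf k$.

The first part of the next lemma is a version of the positivity results of [4,5]. Its proof uses exponential weights in the manner of Davies and Gaffney (compare [11]), and so covers inhomogeneous media too.

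**Lemma.** *Let the medium be admissible, and let $\mathcal T$ be the tube ${\rm Re}\,s>|{\rm Im}\,\mathbf k|$.*

*(i) For a homogeneous law, $Z(s,\mathbf k)$ extends holomorphically to $\mathcal T$, and ${\rm Re}\,Z>0$ there.*

*(ii) For a law local in $\Omega$, and $\mathbf u\in C_c^\infty(\Omega)^3$, the function $f_{\mathbf u}(s,\mathbf k)=\langle e^{-i\mathbf k\cdot\mathbf r}Z(s)e^{i\mathbf k\cdot\mathbf r}\mathbf u,\mathbf u\rangle$ has nonnegative real part in $\mathcal T$.*

*Proof.* Fix $s_0$ with ${\rm Re}\,s_0>0$, take $\varphi$ as in (C), and put
$$F(z)=e^{z\varphi}G(s_0+z)e^{-z\varphi}.$$
For imaginary $z$ this operator is unitarily equivalent to $G(s_0+z)$, so
$$\|F(z)\|\le1/(\gamma\,{\rm Re}\,s_0),\qquad{\rm Re}\,F(z)\ge0.\tag{2.3}$$

Up to the factor $-4\pi$, $F$ is the transfer function from $e^{-s_0t}\mathbf j$ to $e^{-s_0t}\mathbf E$ in the shifted time $t-\varphi(\mathbf r)$. This map is time invariant and bounded on $L^2$, and it is causal by (C). The transfer function of such a map is bounded and holomorphic in ${\rm Re}\,z>0$ [12]. By the Poisson formula, (2.3) therefore holds for all ${\rm Re}\,z\ge0$.

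Given a point of $\mathcal T$, write $\mathbf k=\mathbf k'+iz\mathbf n$, with $\mathbf k'$ real, $z\ge0$ and $\mathbf n$ a real unit vector. Take $s_0=s-z$, and choose $\varphi=\mathbf n\cdot\mathbf r$ on the support of a test field $\mathbf u$. Put $\mathbf u'=e^{i\mathbf k'\cdot\mathbf r}\mathbf u$.

For (ii), the field $\mathbf j'=e^{z\varphi}Z(s)e^{-z\varphi}\mathbf u'$ satisfies $F(z)\mathbf j'=\mathbf u'$. Hence ${\rm Re}\,f_{\mathbf u}={\rm Re}\langle\mathbf j',F(z)\mathbf j'\rangle\ge0$.

For (i), consider
$$\langle e^{-i\mathbf k\cdot\mathbf r}G(s)e^{i\mathbf k\cdot\mathbf r}\mathbf u,\mathbf u\rangle=\langle F(z)\mathbf u',\mathbf u'\rangle .$$
This function is holomorphic in $\mathcal T$, has nonnegative real part, and is bounded by $\|\mathbf u\|^2/[\gamma({\rm Re}\,s-|{\rm Im}\,\mathbf k|)]$. Take $\mathbf u$ with constant polarization $\mathbf e$ and unit norm, and dilate it to infinite width. For real $\mathbf k$ the limit is $\mathbf e^\dagger G(s,\mathbf k)\mathbf e$.

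Vitali's theorem now extends $G(s,\mathbf k)$ to $\mathcal T$, with ${\rm Re}\,G\ge0$. By (P) the inequality is strict for real $\mathbf k$, so it is strict throughout $\mathcal T$ by the minimum principle. Inverting $G$ gives (i). ∎

### B. Gauge-like transformation

Equation (2.2) is unchanged by
$$\mathbf P\to\mathbf P+{\rm curl}\,\boldsymbol\Gamma,\qquad\mathbf M\to\mathbf M-\partial_t\boldsymbol\Gamma.\tag{2.4}$$
This is the Serdyukov–Fedorov transformation [13]. The transformation of [1] is the case $\boldsymbol\Gamma=\mathbf T^e$, ${\rm curl}\,\mathbf T^m=-\partial_t\mathbf T^e$. There the removability of the toroid terms follows from a condition imposed on them. We now derive it from (P) and (C).

**Theorem 1.** *Let an admissible medium have a local law in $\Omega$.*

*(a) The operator $Z(s)$ has order at most two in $\Omega$.*

*(b) Suppose that $\mathbf P$ contains no derivatives of $\mathbf E$, while $\mathbf M$, $\mathbf T^e$ and $\mathbf T^m$ are arbitrary. Then*
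$$\mathbf P+{\rm curl}\,\mathbf T^e=\mathbf P'+{\rm curl}\,\boldsymbol\Gamma,\qquad\mathbf M+{\rm curl}\,\mathbf T^m=\mathbf M'-\partial_t\boldsymbol\Gamma,\tag{2.5}$$
*where $\boldsymbol\Gamma$ is a local expression in the fields, and $\mathbf P'$, $\mathbf M'$ contain no spatial derivatives of $\mathbf E$ or $\mathbf B$.*

Thus the medium is an ordinary bianisotropic one. The hypothesis in (b) sets aside electric quadrupole terms, such as the pressure term of a plasma.

*Proof of (a).* Suppose the order is at most $N$, and let $\sigma_N(s,\mathbf r,\mathbf k)$ be the part of the symbol of degree $N$. For a real unit vector $\mathbf n$, write
$$f_{\mathbf u}(s,\zeta\mathbf n)=\sum_{l=0}^Nf_l(s)\zeta^l,\qquad f_N(s)=\int\mathbf u^\dagger\sigma_N(s,\mathbf r,\mathbf n)\mathbf u\,dV.$$

Harnack's inequality for a holomorphic $h$ with ${\rm Re}\,h\ge0$ in the right half-plane reads
$$s^{-1}{\rm Re}\,h(1)\le{\rm Re}\,h(s)\le s\,{\rm Re}\,h(1)\qquad(s\ge1).\tag{2.6}$$
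For real $s$, the Lemma gives ${\rm Re}\,f_{\mathbf u}\ge0$ in the disc $|\zeta|<s$. Carathéodory's coefficient inequality and (2.6) then yield
$$|f_l(s)|\le2s^{-l}\,{\rm Re}\,f_0(s)=O(s^{1-l})\qquad(l\ge1,\ s\to+\infty).\tag{2.7}$$

On the other hand, letting $\zeta\to+\infty$ shows that ${\rm Re}\,f_N\ge0$ in the whole half-plane. If $N\ge3$, then (2.6) and (2.7) force ${\rm Re}\,f_N(1)=0$. So $f_N$ is constant, and by (2.7) it is zero. Since $\mathbf u$ and $\mathbf n$ are arbitrary, $\sigma_N=0$. Repeating the argument brings the order down to two.

*Proof of (b).* Let $\chi\mathbf E$ be the part of $\mathbf P$ that does not involve $\mathbf B$. Every term of $Z-s(1+4\pi\chi)$ begins or ends with a curl. Therefore
$${\rm div}\circ\big[Z-s(1+4\pi\chi)\big]\circ{\rm grad}=0,\tag{2.8}$$
and in particular $\mathbf k^{T}\sigma_2\mathbf k=0$.

The argument of (a) gives ${\rm Re}\,\sigma_2\ge0$ for real $\mathbf k$. Together these facts imply $\sigma_2\mathbf k=-\sigma_2^\dagger\mathbf k$. The left side is holomorphic in $s$ and the right side is antiholomorphic, so both are independent of $s$. By (2.7) with $l=2$, $\sigma_2$ tends weakly to zero as $s\to+\infty$. Hence
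$$\sigma_2\mathbf k=0,\qquad\mathbf k^T\sigma_2=0.\tag{2.9}$$

We use two identities for a polynomial vector field $\mathbf w(\mathbf k)$, homogeneous of degree $l$:
$$
\begin{aligned}
\mathbf k\cdot\mathbf w=0\ &\Rightarrow\ \mathbf w=-\mathbf k\times{\rm curl}_{\mathbf k}\mathbf w/(l+1),\\
\mathbf k\times\mathbf w=0\ &\Rightarrow\ \mathbf w=\mathbf k\,{\rm div}_{\mathbf k}\mathbf w/(l+2).
\end{aligned}
$$
They follow by taking the gradient of $\mathbf k\cdot\mathbf w$ and the curl of $\mathbf k\times\mathbf w$. They are linear in $\mathbf w$, so they preserve smoothness in $\mathbf r$ and holomorphy in $s$.

Let $[\mathbf k]$ denote the matrix of $\mathbf k\times$. The first identity, applied to the columns of $\sigma_2$, gives $\sigma_2=[\mathbf k]W$ with $W$ linear in $\mathbf k$. By (2.9) and the second identity, $W\mathbf k=\mathbf k(\boldsymbol\ell\cdot\mathbf k)$ for some vector $\boldsymbol\ell$. Replacing $W$ by $W-\mathbf k\boldsymbol\ell^T$ leaves $\sigma_2$ unchanged and makes $W\mathbf k=0$. The first identity, applied to the rows, now shows that $W$ is a $\mathbf k$-independent matrix times $[\mathbf k]$.

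Consequently $Z-{\rm curl}\,\nu\,{\rm curl}$ has order at most one for a suitable matrix $\nu(s,\mathbf r)$. This operator still satisfies (2.8), so its first-order symbol obeys $\mathbf k^T\sigma_1\mathbf k=0$. Hence $\sigma_1\mathbf k=[\mathbf k]\eta_1\mathbf k$ for some matrix $\eta_1$. The rows of $\sigma_1-[\mathbf k]\eta_1$ are orthogonal to $\mathbf k$, so $\sigma_1=[\mathbf k]\eta_1+\xi_1[\mathbf k]$. We arrive at
$$Z=Z_0+\xi\,{\rm curl}+{\rm curl}\,\eta+{\rm curl}\,\nu\,{\rm curl},$$
where $Z_0,\xi,\eta,\nu$ are matrix functions of $s$ and $\mathbf r$.

Define
$$4\pi\mathbf P'=(Z_0/s-1)\mathbf E-\xi\mathbf B,\qquad4\pi\mathbf M'=\eta\mathbf E+(1-s\nu)\mathbf B.$$
The bracket in (2.2) then equals $s\mathbf P'+{\rm curl}\,\mathbf M'$. So (2.5) holds with $\boldsymbol\Gamma=(\mathbf M'-\mathbf M-{\rm curl}\,\mathbf T^m)/s$. ∎

Part (a) resembles Pawula's theorem [14], by which a Kramers–Moyal expansion either stops at second order or does not stop. It shows that a nonzero fourth-order term of the kind used in [2] cannot be the last term of an exact admissible law. Such a law may of course still be a useful approximation.

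Neither assumption can be dropped. Let $Z_{\rm vac}=s+s^{-1}{\rm curl}^2$ and $\lambda>0$. Both of the following operators have order four and arise from $\mathbf T^m\propto{\rm curl}\,\mathbf B$.

- The operator $Z_{\rm vac}+\lambda s^{-1}{\rm curl}^4$ satisfies (P).
- The Podolsky-type operator $Z_{\rm vac}+\lambda sZ_{\rm vac}^2$ satisfies (C). Its inverse is $Z_{\rm vac}^{-1}-(Z_{\rm vac}+1/\lambda s)^{-1}$, the difference of a vacuum and a plasma response.

## III. Two variable formalism

By Theorem 1, a toroid response that cannot be transformed away must be nonlocal. We now ask how large it can be in a homogeneous medium.

Choose real orthogonal unit vectors $\mathbf e$ and $\mathbf n$, and put
$$f(s,k)=\tfrac12\,\mathbf e^T[Z(s,k\mathbf n)+Z(s,-k\mathbf n)]\,\mathbf e.$$
Let $\mathcal H$ be the class of functions holomorphic in ${\rm Re}\,s>|{\rm Im}\,k|$ that are even in $k$, real for real arguments, and have positive real part. By the Lemma, $f\in\mathcal H$. Note that $1/f\in\mathcal H$ as well.

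For $s>0$ and $x=k^2/s^2$, write
$$f=s\varepsilon+\frac{k^2}{s\mu}-\frac{\tau k^4}{s}+\dots=s\varepsilon\,(1+a_1x+a_2x^2+\dots).\tag{3.1}$$
Thus $\varepsilon>0$, $a_1=1/\varepsilon\mu$ and $a_2=-s^2\tau/\varepsilon$. In an isotropic medium these coefficients describe the law
$$4\pi\mathbf P=(\varepsilon-1)\mathbf E,\qquad4\pi\mathbf M=(1-\mu^{-1})\mathbf B,\qquad4\pi\mathbf T^m=\tau\,{\rm curl}\,\mathbf B+\dots$$
at the frequency $\omega=is$. In general, (3.1) defines them for the given $\mathbf e$ and $\mathbf n$. They are invariant under (2.4).

For real orthogonal matrices $U,V$ and a unit vector $p$, put
$$R=\tfrac12(1-U),\qquad Q=\tfrac12(1-V),\qquad q=U^Tp.$$
Observe that $Q+Q^T=2Q^TQ=2QQ^T$, and likewise for $R$. Let $K_m$ be the compact set of vectors $(a_1,\dots,a_m)$ given by
$$a_j=(-1)^{j-1}\langle(QR)^{j-1}Qp,q\rangle\tag{3.2}$$
with $U,V\in O(2m+1)$. Finally, for $|a|\le1$ define
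$$\Lambda(a)=\max_{a^2\le w\le1}\tfrac12\Big[(1+a)w+\sqrt{w(1-w)(w-a^2)}\Big].\tag{3.3}$$

**Theorem 2.** *Fix $s>0$ and $m\ge1$.*

*(a) Every homogeneous admissible medium has $(a_1,\dots,a_m)\in K_m$.*

*(b) The set $K_m$ is convex. The vectors realized by isotropic admissible media are dense in $K_m$ and include all its interior points. These media can be chosen with local $\mathbf P$ and $\mathbf M$, and with a vacuum limit at high frequency.*

*(c) Explicitly,*
$$K_2=\{(a,b):\ |a|\le1,\ \ a^2-\Lambda(a)\le b\le\Lambda(-a)\}.\tag{3.4}$$

By rescaling $s$ and $k$ together, we may take $s=1$ in the proof.

*Proof of (a).* We prove the assertion for every $f\in\mathcal H$, normalized by $f(1,0)=1$. In the variables $u_\pm=s\pm ik$, the domain of $f$ is a product of two right half-planes. Agler's theorem [15], after Cayley transformations, states that a holomorphic function with positive real part on this product satisfies
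$$f(u)+\overline{f(u')}=\sum_\pm(u_\pm+\overline{u'_\pm})\,\langle h_\pm(u),h_\pm(u')\rangle,$$
with holomorphic Hilbert-space-valued functions $h_\pm$. The symmetrization and isometry argument that we apply to this formula follow Agler and Young [16].

Set $s=1$ and $ik=\kappa\in(-1,1)$. Then $f=\sum_jf_j\kappa^j$ is real, with $f_{2j}=(-1)^ja_j$. We may therefore regard the Hilbert spaces as real. Put $h(\kappa)=h_+(\kappa)\oplus h_-(-\kappa)$, and add to Agler's identity its copy at $(-\kappa,-\kappa')$. This gives
$$2[f(\kappa)+f(\kappa')]=(2+\kappa+\kappa')\langle h(\kappa),h(\kappa')\rangle+(2-\kappa-\kappa')\langle h(-\kappa),h(-\kappa')\rangle.$$

Expand $h=\sum_jc_j\kappa^j$, with $c_{-1}=0$. For $i+j$ even, comparison of coefficients yields
$$2\langle c_i,c_j\rangle+\langle c_{i-1},c_j\rangle+\langle c_i,c_{j-1}\rangle=f_i\delta_{j0}+f_j\delta_{i0}.\tag{3.5}$$
Put $p=c_0$ and $d_j=2c_j+c_{j-1}$. Equation (3.5) says that $|p|=1$, that $f_{2j}=\langle d_{2j},p\rangle$ for $j\ge1$, and that
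$$\langle d_i,d_j\rangle=\langle c_{i-1},c_{j-1}\rangle\qquad(i,j\ge1,\ i+j\text{ even}).$$

Embed the span of $c_0,\dots,c_{2m}$ in $\mathbb R^{2m+1}$. By the last identity, there are orthogonal matrices with $Vc_{j-1}=d_j$ for odd $j\le2m$ and $Uc_{j-1}=d_j$ for even $j\le2m$. Equivalently, $c_j=-Qc_{j-1}$ for odd $j$ and $c_j=-Rc_{j-1}$ for even $j$. Hence
$$f_{2j}=\langle Uc_{2j-1},p\rangle=-\langle(QR)^{j-1}Qp,q\rangle,$$
which is (3.2).

*Proof of (b).* Take real antisymmetric $d\times d$ matrices $A,A'$ and a vector $v\in\mathbb R^d$. Let $\mathbf X$ and $\mathbf Y$ be columns of $d$ vector fields, and consider
$$
\begin{aligned}
\partial_t\mathbf E&={\rm curl}\,\mathbf B-4\pi\mathbf j-v^T\mathbf X,&\qquad\partial_t\mathbf B&=-{\rm curl}\,\mathbf E,\\
\partial_t\mathbf X&={\rm curl}\,\mathbf Y-A\mathbf X+v\mathbf E,&\qquad\partial_t\mathbf Y&=-{\rm curl}\,\mathbf X-A'\mathbf Y.
\end{aligned}\tag{3.6}
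$$
The second line is a driven version of the curl relations imposed in [1].

This system is symmetric hyperbolic. Its energy density is $(E^2+B^2+X^2+Y^2)/8\pi$. Its flux is $(\mathbf E\times\mathbf B+\sum_i\mathbf X_i\times\mathbf Y_i)/4\pi$, which does not exceed the density in magnitude. The only source of energy is $-\mathbf j\cdot\mathbf E$. The usual energy estimates therefore give (P), with $\gamma=1$, and (C).

Eliminating $\mathbf X$ and $\mathbf Y$, we find $Z=Z_{\rm vac}+g(s,{\rm curl}^2)$, where
$$g(s,k^2)=v^T\big[s+A+k^2(s+A')^{-1}\big]^{-1}v.\tag{3.7}$$
The inverse in (3.7) is the upper left block of the inverse of
$$\begin{pmatrix}s+A&-k\\k&s+A'\end{pmatrix}.$$
The Hermitian part of this matrix is at least ${\rm Re}\,s-|{\rm Im}\,k|$. Hence $g\in\mathcal H$ for $v\ne0$, and $g=O(1/s)$ at high frequency.

Write $g=g_0(s)+g_1(s)k^2+g_2(s,k^2)k^4$. Then (3.6) is a system of the form (2.1), with $\mathbf T^e=0$ and
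$$4\pi\mathbf P=s^{-1}g_0\mathbf E,\qquad4\pi\mathbf M=-sg_1\mathbf B,\qquad4\pi\mathbf T^m=-sg_2(s,{\rm curl}^2)\,{\rm curl}\,\mathbf B.$$

Now take a point of $K_m$. Replacing $U,V,p$ by $U\oplus U$, $V\oplus V$, $p\oplus0$ does not change it. The eigenvalue 1 of each matrix then has even multiplicity, and can be removed by an arbitrarily small rotation of its eigenspace. After this perturbation,
$$R^{-1}=1+A,\qquad Q^{-1}=1+A',$$
with $A,A'$ antisymmetric.

Choose $v=R^{-1}p$. Since $R^T=-U^TR$, we have $R^Tv=-q$. Also $v^TRv=|Rv|^2=1$. Therefore
$$g(1,x)=v^T(R^{-1}+xQ)^{-1}v=1+x\langle(1+xQR)^{-1}Qp,q\rangle,\tag{3.8}$$
whose Taylor coefficients are (3.2). When $v$ is multiplied by a large constant, the contribution of $Z_{\rm vac}$ to the normalized coefficients tends to zero. This proves density.

The direct sum of two systems (3.6), with couplings $\sqrt t\,v_1$ and $\sqrt{1-t}\,v_2$, has the operator $tZ_1+(1-t)Z_2$. So the realized vectors form a convex set. Its closure $K_m$ is convex, and a convex set contains the interior of its closure.

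*Proof of (c).* Write $a=a_1$ and $b=a_2$. Put $y=Qp$ and $y'=Q^Tq$. Then
$$a=\langle y,q\rangle=\langle y',p\rangle,\qquad|y|^2=\langle y,p\rangle,\qquad|y'|^2=\langle y',q\rangle,$$
$$2b=\langle Uy,y'\rangle-\langle y,y'\rangle.$$

Introduce $w=\frac12(|y|^2+|y'|^2)$ and $L=\frac14|y+y'|^2$. We have $a^2\le w\le1$ and $\langle y,y'\rangle=2L-w$. Since $Uq=p$,
$$\langle Uy,y'\rangle=a^2+\langle U(y-aq),y'-ap\rangle\ge a^2-(w-a^2).$$
It follows that $b\ge a^2-L$.

Next, $\langle y\pm y',p\pm q\rangle=2(w\pm a)$. The Cauchy–Schwarz inequality gives
$$(w+a)^2\le L\,|p+q|^2,\qquad(w-a)^2\le(w-L)\,|p-q|^2.$$
Multiply the first inequality by $w-L$ and the second by $L$, and add. Since $|p+q|^2+|p-q|^2=4$, the result is
$$4L^2-4(1+a)wL+w(w+a)^2\le0.$$
The larger root of this quadratic is the expression maximized in (3.3). Thus $L\le\Lambda(a)$, which proves the lower bound in (3.4).

By (a) and (b), $K_2$ is the closure of the set of coefficient vectors of $\mathcal H$. It is therefore invariant under the map $(a,b)\mapsto(-a,a^2-b)$ induced by $f\mapsto1/f$. This gives the upper bound.

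It remains to reach the lower boundary. In (3.7) take $d=2$, $v=(1,0)^T$, $A=J\tan\psi$ and $A'=J\tan\theta$, where $J$ is the rotation through a right angle. Then
$$g(1,x)={\rm Re}\Big[1+i\tan\psi+\frac{x}{1+i\tan\theta}\Big]^{-1}.$$
With $\theta'=\theta+2\psi$, the normalized coefficients are
$$a=-\cos\theta\cos\theta',\qquad b=a^2-\tfrac12\cos^2\theta\,(1+a+\sin\theta\sin\theta').$$

Given $|a|<1$, let $w>0$ be a maximizer in (3.3). Choose $\theta=\arccos\sqrt w$ and $\theta'=\arccos(-a/\sqrt w)$. Then $|\theta|,|\psi|<\pi/2$ and $b=a^2-\Lambda(a)$. Inversion gives the upper boundary. Since $K_2$ is closed and convex, (3.4) follows. ∎

In terms of the material constants, (3.4) reads
$$-\Lambda(-a)\le\frac{s^2\tau}{\varepsilon}\le\Lambda(a)-a^2,\qquad a=\frac1{\varepsilon\mu}\in[-1,1].\tag{3.9}$$
For example, $\Lambda(0)=16/27$. The inequality $a\le1$ passes, as $s\to0$, into the bound $\varepsilon\ge1/\mu$ of [3]. Two simpler statements follow from the theorem.

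**Corollary.** *In every homogeneous admissible medium, for $s>0$ and real $k$,*
$$-(\varepsilon-\mu^{-1})\le s^2\tau\le\frac{1+\sqrt5}{2}\,(\varepsilon-\mu^{-1}),\tag{3.10}$$
$$\Big(1+\frac{k^2}{s^2}\Big)^{-1}\le\frac{f(s,k)}{f(s,0)}\le1+\frac{k^2}{s^2}.\tag{3.11}$$
*Neither constant in (3.10) can be improved. The vacuum attains the upper bound in (3.11).*

*Proof.* Substitute $w=a^2+(1-a^2)t$, with $0\le t\le1$, in (3.3). This gives
$$\Lambda(-a)=(1-a)\max_t\tfrac12\Big[w+(1+a)\sqrt{wt(1-t)}\Big],$$
$$\Lambda(a)-a^2=(1-a)\max_t\Big\{-\frac{a^2}2+\frac{1+a}2\Big[(1+a)t+\sqrt{wt(1-t)}\Big]\Big\}.$$

The first maximum is at most 1. For the second, use
$$\max_t\big[\lambda t+\sqrt{t(1-t)}\big]=\tfrac12\big(\lambda+\sqrt{\lambda^2+1}\big)$$
with $\lambda=1+a\le2$. The second maximum is then at most
$$\tfrac14(1+2a-a^2)+\tfrac{\sqrt5}4(1+a)\le\tfrac{1+\sqrt5}2.$$
Both maxima are continuous in $a$ and equal their bounds at $a=1$. Since $\varepsilon(1-a)=\varepsilon-\mu^{-1}$, this proves (3.10). Optimality follows from Theorem 2(b).

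For (3.11), consider first a function (3.8) with $x>0$, and put $y=(1+xQR)^{-1}Qp$. Then $y=Q(p-xRy)$, so
$$|y|^2=\langle y,p\rangle-x\langle Ry,y\rangle\le|y|.$$
Hence $|y|\le1$ and $g\le1+x$.

The proof of Theorem 2 approximates any finite number of Taylor coefficients of $f(1,k)/f(1,0)$ by those of such functions. These functions equal 1 at $k=0$ and have positive real part in the strip $|{\rm Im}\,k|<1$, so they form a normal family. A sequence of them therefore converges to $f(1,k)/f(1,0)$ throughout the strip. This proves the upper bound, and applying it to $1/f$ proves the lower one. ∎

Note that (3.10) forces $\tau=0$ wherever $\varepsilon\mu=1$. Also, if $\varepsilon-\mu^{-1}=O(s^{-2})$ at high frequency, as in a plasma, then $\tau=O(s^{-4})$. A single toroid oscillator, $\tau\propto(\omega_0^2+s^2)^{-1}$, is then impossible, however the multipole series is continued.

## IV. Conclusion

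The equations of Dubovik and Saha have been extended from prescribed to induced toroid polarizations. In a passive causal medium, every local toroid law reduces to a bianisotropic one by a gauge-like transformation. Nonlocal toroid media do exist, and at a given imaginary frequency their coefficients fill the convex set $K_m$, up to its boundary. For the leading toroid susceptibility this set is given explicitly by (3.9).

The results concern linear stationary media, and assume no spectral gap. Accordingly, (3.9) places no bound on the static value $\tau(0)$, which would require an additional frequency scale.

## References

[1] V. M. Dubovik and B. Saha, arXiv:cond-mat/9806043.

[2] K. Mnasri, A. Khrabustovskyi, C. Stohrer, M. Plum and C. Rockstuhl, *Beyond local effective material properties for metamaterials*, arXiv:1705.10969.

[3] P. Creminelli, O. Janssen, B. Salehian and L. Senatore, *Positivity bounds on electromagnetic properties of media*, JHEP **08** (2024) 066.

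[4] V. S. Vladimirov, *Generalized Functions in Mathematical Physics* (Mir, Moscow, 1979).

[5] P. Creminelli, A. Longo, B. Salehian and A. Zahed, *Analyticity and positivity of Green's functions without Lorentz*, arXiv:2512.10843.

[6] M. P. Heller, A. Serantes, M. Spaliński and B. Withers, Phys. Rev. Lett. **130**, 261601 (2023).

[7] R. E. Hoult and P. Kovtun, Phys. Rev. D **109**, 046018 (2024).

[8] P. Creminelli, M. Mancini and W. P. McBlain, *Microcausality bounds on dispersion laws*, arXiv:2611.17407.

[9] E. Pajer and B. Salehian, *Microcausality bounds on real dispersion relations*, arXiv:2611.38176.

[10] I. Fernandez-Corbaton, S. Nanz and C. Rockstuhl, *On the dynamic toroidal multipoles from localized electric current distributions*, arXiv:1507.00755.

[11] T. Coulhon and A. Sikora, Proc. London Math. Soc. **96**, 507 (2008).

[12] Y. Fourès and I. E. Segal, Trans. Amer. Math. Soc. **78**, 385 (1955).

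[13] For a review see *Basics of averaging of the Maxwell equations for bulk materials*, arXiv:1205.2853, Sec. 1.5.

[14] R. F. Pawula, Phys. Rev. **162**, 186 (1967).

[15] J. Agler, Oper. Theory Adv. Appl. **48**, 47 (1990).

[16] J. Agler and N. J. Young, *Realization of functions on the symmetrized bidisc*, arXiv:1704.00312.
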